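\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\title{On isotropic classes and lines on cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand \Q {\mathbb Q}
\newcommand \Z {\mathbb Z}
\DeclareMathOperator \Hilb {Hilb}
\newcommand \prim {\mathrm{prim}}
\newcommand \Kthreetwo {K3$^{[2]}$}
\renewcommand \theenumi {\alph{enumi}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmone}{Theorem \ref{moduli}}
\newtheorem*{thmtwo}{Theorem \ref{hilb}}

\begin{document}

\begin{abstract}
We give a short proof of Addington's criteria for the variety of lines on a cubic fourfold to be birational to a moduli space of sheaves on a K3 surface, or to the Hilbert square of one. Derived categories and K-theory play no part, and the Chinese remainder theorem replaces an appeal to primes represented by binary quadratic forms.
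\end{abstract}

\maketitle

The rationality problem has drawn attention to two ways in which a smooth complex cubic fourfold $X$ can be related to a K3 surface: through its Hodge structure, as in Hassett's work \cite{hassett}, and through its variety of lines $F$, as in Galkin and Shinder's \cite{gs}. Addington \cite{add} compared the two in a pair of theorems. This note gives a simpler proof of both.

Let $h$ be the hyperplane class. Following Hassett, write $X \in \mathcal C_d$ if $h^2$ belongs to a primitive rank-2 sublattice $K \subset H^{2,2}(X,\Z)$ of discriminant $d$. Such a $d$ is positive and even. Two further conditions on it will concern us:
\begin{gather}
4 \nmid d, \quad 9 \nmid d, \quad \text{and $p \nmid d$ for all odd primes $p \equiv 2 \pmod 3$;} \label{two} \tag{$**$} \\
da^2 = 2n^2+2n+2 \text{ has a solution in integers $a$ and $n$.} \label{three} \tag{$*{*}*$}
\end{gather}

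\begin{thm}[Addington] \label{moduli}
These three conditions on $X$ are equivalent:
\begin{enumerate}
\item $X$ lies on a divisor $\mathcal C_d$ for which \eqref{two} holds.
\item There are a K3 surface $S$ and a Hodge isometry of transcendental lattices $T_X \cong T_S(-1)$.
\item There is a K3 surface $S$ with a moduli space of stable sheaves birational to $F$.
\end{enumerate}
The same surfaces $S$ occur in \textup{(b)} and \textup{(c)}.
\end{thm}

\begin{thm}[Addington] \label{hilb}
These two conditions on $X$ are equivalent:
\begin{enumerate}
\item $X$ lies on a divisor $\mathcal C_d$ for which \eqref{three} holds.
\item There is a K3 surface $S$ with $\Hilb^2(S)$ birational to $F$.
\end{enumerate}
\end{thm}

The proof in \cite{add} uses a Riemann--Roch calculation to embed $H^2(F,\Z)$ in the topological K-theory of Kuznetsov's K3 category, and then draws on work of Addington and Thomas \cite{at}. The hardest step is (b) $\Rightarrow$ (a) in Theorem \ref{moduli}: when $H^{2,2}(X,\Z)$ has rank greater than 2, there are infinitely many sublattices $K$, and a good one must be found. This step is quoted from \cite[Thm.~3.1]{at}. There one attaches a binary quadratic form to the problem, controls the common factor of its coefficients, and shows, by cases, that its primitive part represents a prime $p \equiv 1 \pmod 3$. That relies on the theorem that primitive positive definite binary forms represent primes.

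Huybrechts' account \cite[\S1 and Prop.~3.4]{huy_cubic} moves much of the argument into abstract lattices, but it refers to \cite{at} for this step, which it calls ``surprisingly difficult to prove'' \cite[Lem.~1.2]{huy_cubic}. Recent work \cite[\S2.1]{singh} does the same, and the related criterion of Yang and Yu \cite{yy} also goes through the representation of primes.

The main new argument here is the half-page proof of Proposition \ref{coprime}, which disposes of this step by applying the Chinese remainder theorem to a one-parameter family of isotropic vectors. There are two smaller savings. We obtain the Mukai lattice from $H^2(F,\Z)$ by an explicit gluing, so no comparison with K-theory is needed. And Proposition \ref{dictionary} handles \eqref{two} and \eqref{three} together, without the normal forms and congruence cases of \cite[\S3]{add} and \cite[Prop.~1.13]{huy_cubic}. The passage from lattices back to geometry follows \cite[Props.~4 and 5]{add}, and the general theorems that we quote all underlie the original proof too. We do not recover the K-theoretic description of $H^2(F,\Z)$, which is of independent interest.

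\subsection*{Outline}
In \S\ref{lattice} we state the results to be quoted and construct a unimodular lattice containing $H^2(F,\Z)$. In \S\ref{isotropic} we prove two propositions about its isotropic vectors. Theorems \ref{moduli} and \ref{hilb} are deduced in \S\ref{proofs}.

\subsection*{Convention}
K3 surfaces are projective. Moduli spaces of stable sheaves are the usual smooth projective ones, formed with a primitive Mukai vector and a generic polarization. The twist $(-1)$ changes the sign of the pairing as well as the weight. The discriminant of a lattice is the determinant of a Gram matrix, and $U$ denotes the hyperbolic plane $\left( \begin{smallmatrix} 0 & 1 \\ 1 & 0 \end{smallmatrix} \right)$.

\section{A Mukai lattice for \texorpdfstring{$F$}{F}} \label{lattice}

If $Y$ is a hyperk\"ahler variety of \Kthreetwo-type, the Beauville--Bogomolov form makes $H^2(Y,\Z)$ an even lattice of signature $(3,20)$ and discriminant 2. If $S$ is a K3 surface, the Mukai form $(r,c,s)^2 = c^2 - 2rs$ makes $H^*(S,\Z)$ an even unimodular lattice of signature $(4,20)$, in which $H^0$ and $H^4$ are given type $(1,1)$. Our geometric input is the following.

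\begin{thm} \label{input} \
\begin{enumerate}
\item \textup{(Beauville, Donagi \cite{bd}; see also \cite[\S2.1]{hassett}.)} The variety $F$ is of \Kthreetwo-type. Its Pl\"ucker class $g$ has square 6 and pairs evenly with all of $H^2(F,\Z)$.\footnote{Both properties of $g$ are deformation invariant, and are visible on a general Pfaffian cubic, where $F = \Hilb^2(S)$ and $g = 2\ell - 5\delta$ with $\ell \in H^2(S,\Z)$ of square 14.} There is a Hodge isometry $H^4_\prim(X,\Z) \cong g^\perp(-1)$.
\item \textup{(Verbitsky \cite{verbitsky}, Markman \cite[\S9]{markman}.)} Two varieties of \Kthreetwo-type are birational if and only if their second integral cohomology groups are Hodge-isometric.
\item \textup{(Beauville \cite{beauville}.)} There is a Hodge isometry $H^2(\Hilb^2(S),\Z) \cong H^2(S,\Z) \oplus \Z\delta$, where $\delta$ has type $(1,1)$ and square $-2$.
\item \textup{(Mukai \cite{mukai}, O'Grady \cite{ogrady}, Yoshioka \cite[\S8]{yoshioka}.)} A four-dimensional moduli space of stable sheaves on $S$ with Mukai vector $v$ is of \Kthreetwo-type, and its $H^2$ is Hodge-isometric to $v^\perp \subset H^*(S,\Z)$. Every integral $(1,1)$-class $v = (r,c,s)$ with $v^2 = 2$ and $r > 0$ arises from such a moduli space.
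\item \textup{(Surjectivity of the period map \cite[Ch.~7]{huy_k3}, with the projectivity criterion for surfaces.)} Let $L$ be an even unimodular lattice of signature $(3,19)$ with a weight-2 Hodge structure in which $L^{2,0} = \mathbb C\sigma$, $\sigma^2 = 0$, $\sigma.\bar\sigma > 0$, and $L^{1,1} = \langle \sigma, \bar\sigma \rangle^\perp$. If $L$ has an integral $(1,1)$-class of positive square, then it is Hodge-isometric to $H^2(S,\Z)$ for some K3 surface $S$.
\end{enumerate}
\end{thm}

We also use three standard facts about lattices; see \cite[Ch.~14]{huy_k3}.
\begin{itemize}
\item[(L1)] An indefinite even unimodular lattice is determined by its signature.
\item[(L2)] A primitive non-degenerate sublattice of a unimodular lattice has the same discriminant as its orthogonal, up to sign.
\item[(L3)] (Nikulin \cite[Thm.~1.14.4]{nikulin}.) Let $T$ be an even lattice of signature $(t_+,t_-)$ with $t_+ < 4$ and $t_- < 20$, whose discriminant group can be generated by $22 - \operatorname{rank} T$ elements. Then a primitive embedding of $T$ into the even unimodular lattice of signature $(4,20)$ is unique up to an isometry of the latter.
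\end{itemize}

Now form the orthogonal sum $H^2(F,\Z) \oplus \Z\lambda_1$, where $\lambda_1$ is a new vector of type $(1,1)$ and square 2, and let $\tilde\Lambda$ be obtained from it by adjoining
\[ \lambda_2 := \tfrac12(g - \lambda_1). \]
By Theorem \ref{input}(a), the vector $\lambda_2$ pairs integrally with $H^2(F,\Z)$, and
\[ A_2 := \langle \lambda_1, \lambda_2 \rangle \quad \text{has Gram matrix} \quad \begin{pmatrix} 2 & -1 \\ -1 & 2 \end{pmatrix}. \]
So $\tilde\Lambda$ is an even lattice of signature $(4,20)$. It is unimodular, because it contains a lattice of discriminant 4 with index 2.\footnote{This is Markman's extension \cite[\S9]{markman} written out by hand, with $\lambda_1$ and $\lambda_2$ named to match the formula $g = \lambda_1 + 2\lambda_2$ from \cite[Prop.~7]{add}. Neither identification will be used.} The vectors in the non-trivial coset pair oddly with $\lambda_1$, so
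\begin{equation} \label{perps}
\lambda_1^\perp = H^2(F,\Z), \qquad A_2^\perp(-1) = g^\perp(-1) \cong H^4_\prim(X,\Z),
\end{equation}
where $g^\perp$ is taken in $H^2(F,\Z)$.

Let $N \subset \tilde\Lambda$ be the lattice of integral $(1,1)$-classes. It contains $A_2$. By \eqref{perps} and the Hodge--Riemann relations, $N \cap A_2^\perp$ is negative definite, so $N$ has exactly two positive directions. It also follows from \eqref{perps} that $N^\perp = T_F$ and $T_F(-1) \cong T_X$.

\begin{lem} \label{k3}
If $U \subset N$ is a hyperbolic plane, then $U^\perp \subset \tilde\Lambda$ is Hodge-isometric to $H^2(S,\Z)$ for some K3 surface $S$, and $T_S \cong T_F$.
\end{lem}
\begin{proof}
We have $\tilde\Lambda = U \oplus U^\perp$, so $U^\perp$ is even and unimodular of signature $(3,19)$, with transcendental part $T_F$. Since $N$ has two positive directions and $U$ has one, $N \cap U^\perp$ contains a class of positive square. Apply Theorem \ref{input}(e).
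\end{proof}

The next lemma is proved as in \cite[\S2]{at} and \cite[\S1.1]{huy_cubic}.

\begin{lem} \label{labelling}
We have $X \in \mathcal C_d$ if and only if $A_2$ lies in a primitive rank-3 sublattice $M \subset N$ of discriminant $-d$.
\end{lem}
\begin{proof}
Identify the groups $H^4_\prim(X,\Z)$ and $A_2^\perp$ by \eqref{perps}, and let $x$ run over their non-zero Hodge classes. The primitive rank-2 lattices $K \subset H^{2,2}(X,\Z)$ containing $h^2$ are the saturations of the lattices $\langle h^2, x \rangle$. The primitive rank-3 lattices $M \subset N$ containing $A_2$ are the saturations of the lattices $\langle \lambda_1, \lambda_2, x \rangle$. For a given $x$, both $K^\perp$ and $M^\perp$ equal $x^\perp \cap A_2^\perp$. Since $H^4(X,\Z)$ and $\tilde\Lambda$ are unimodular, (L2) shows that the discriminants of $K$ and $M$ agree up to sign. Their signatures are $(2,0)$ and $(2,1)$, so the signs are opposite.
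\end{proof}

\section{Isotropic classes} \label{isotropic}

For $w \in N$, put
\[ \pi(w) := (w.\lambda_1,\ w.\lambda_2) \in \Z^2. \]
Both theorems come down to knowing which values $\pi$ takes on isotropic vectors.

\begin{prop} \label{dictionary}
For a pair of integers $(k,l) \ne (0,0)$, these conditions are equivalent:
\begin{enumerate}
\item There is a $w \in N$ with $w^2 = 0$ and $\pi(w) = (k,l)$.
\item There are integers $d$ and $a$ with $X \in \mathcal C_d$ and $da^2 = 2(k^2+kl+l^2)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $M$ be any lattice as in Lemma \ref{labelling}. The sublattice $A_2$ is primitive, its discriminant being square-free, so $M$ has a basis $\lambda_1, \lambda_2, \tau$. If $w \in a\tau + A_2$ and $\pi(w) = (k,l)$, then the Gram determinant of $\lambda_1, \lambda_2, w$ is $-da^2$. Expanding it gives
\begin{equation} \label{det}
da^2 = 2(k^2+kl+l^2) - 3w^2.
\end{equation}

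(a) $\Rightarrow$ (b): As $w$ is non-zero and isotropic, it does not lie in $A_2 \otimes \Q$. Take $M$ to be the saturation of $A_2 + \Z w$, and apply Lemma \ref{labelling} and \eqref{det}.

\smallskip
(b) $\Rightarrow$ (a): Take $M$ of discriminant $-d$, and let $\pi(\tau) = (k_0,l_0)$. Since $k^2+kl+l^2 \equiv (k-l)^2 \pmod 3$, the hypothesis and equation \eqref{det} for $\tau$ give
\[ 2(k-l)^2 \equiv da^2 \equiv 2a^2(k_0-l_0)^2 \pmod 3. \]
Changing the sign of $a$ if necessary, we get $k - ak_0 \equiv l - al_0 \pmod 3$. But $\pi(A_2)$ is spanned by $(2,-1)$ and $(-1,2)$, so it consists of all pairs whose entries are congruent modulo 3. Hence some $w \in a\tau + A_2$ has $\pi(w) = (k,l)$, and \eqref{det} forces $w^2 = 0$.
\end{proof}

The next proposition takes the place of the hard direction of \cite[Thm.~3.1]{at}. The vectors $w_t$ in its proof are those that would be written $\exp(tc)$ on a K3 surface, for a divisor class $c$. The last step is a known way of making coprime polynomials take coprime values, going back to Schinzel; see \cite{bdn}.

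\begin{prop} \label{coprime}
The lattice $N$ contains a hyperbolic plane if and only if there is a $w \in N$ such that $w^2 = 0$ and the entries of $\pi(w)$ are coprime.
\end{prop}
\begin{proof}
Given such a $w$, choose $\lambda \in A_2$ with $\lambda.w = 1$. Then $w$ and $\lambda - \frac12(\lambda^2) w$ form a standard basis of a hyperbolic plane.

Conversely, let $e, f \in N$ satisfy $e^2 = f^2 = 0$ and $e.f = 1$. The projection of $\lambda \in A_2$ to $\langle e,f \rangle^\perp$ is
\[ \bar\lambda = \lambda - (\lambda.f)e - (\lambda.e)f, \qquad \text{with} \qquad \bar\lambda^2 = \lambda^2 - 2(\lambda.e)(\lambda.f). \]
Fix a non-zero $\mu \in A_2$ with $\mu.e = 0$. The linear form $\lambda \mapsto \bar\lambda.\mu$ takes the value $\mu^2 \ne 0$ at $\mu$, so it vanishes on at most one of the three roots $\lambda_1$, $\lambda_2$, $\lambda_1+\lambda_2$. Their images under $\pi$ are $(2,-1)$, $(-1,2)$, $(1,1)$, which are distinct modulo 2. So one of the three, which we now call $\lambda$, satisfies both
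\begin{equation} \label{choice}
\bar\lambda.\mu \ne 0 \qquad \text{and} \qquad \pi(\lambda) \not\equiv \pi(e) \pmod 2.
\end{equation}
Put
\[ w_t := f + t\bar\lambda - \tfrac12(\bar\lambda^2)\,t^2 e. \]
Then $w_t^2 = 0$ and $w_t.e = 1$ for all $t$, and $w_t \in N$ for $t \in \Z$. Write $\pi(w_t) = (k(t),l(t))$, with $k, l \in \Z[t]$.

\smallskip
\emph{The polynomials $k$ and $l$ have no common complex root.} Such a root $t$ would satisfy $0 = w_t.\mu = f.\mu + t\,\bar\lambda.\mu$, so it would be rational by \eqref{choice}. Then $w_t$ would be a non-zero isotropic vector in $(N \cap A_2^\perp) \otimes \Q$, which is negative definite.

\smallskip
\emph{For each prime $p$ there is a $t_p \in \{0,1,-1\}$ with $\pi(w_{t_p}) \not\equiv 0 \pmod p$.} Suppose that $t_p = 0$ fails, that is, $\pi(f) \equiv 0 \pmod p$. Then $p$ divides $\lambda.f$, so $\pi(\bar\lambda) \equiv \pi(\lambda)$ and $\frac12\bar\lambda^2 = 1 - (\lambda.e)(\lambda.f) \equiv 1$. Therefore
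\[ \pi(w_{\pm1}) \equiv \pm\pi(\lambda) - \pi(e) \pmod p. \]
For $p = 2$ this is non-zero by \eqref{choice}. For odd $p$ the two values differ by $2\pi(\lambda) \not\equiv 0$, so at least one is non-zero.

\smallskip
By the first claim, the ideal $(k,l) \subset \Z[t]$ contains a non-zero integer $R$. By the Chinese remainder theorem there is an integer $t$ with $t \equiv t_p \pmod p$ for every prime $p \mid R$. A prime dividing both $k(t)$ and $l(t)$ would divide $R$, contradicting the choice of $t_p$. So we may take $w = w_t$.
\end{proof}

\section{Proofs of the two theorems} \label{proofs}

We need the classical description of \eqref{two} in terms of norms, which is also recalled in \cite{add}.

\begin{lem} \label{norms}
A positive even integer $d$ satisfies \eqref{two} if and only if $d = 2(k^2+kl+l^2)$ for some coprime integers $k$ and $l$.
\end{lem}
\begin{proof}
Let $\omega = e^{2\pi i/3}$. Then $k^2+kl+l^2$ is the norm of $k - l\omega$ in the unique factorization domain $\Z[\omega]$, and $k$ and $l$ are coprime exactly when no rational prime divides $k - l\omega$. This means that its factorization involves no inert prime $p \equiv 2 \pmod 3$, involves $\sqrt{-3}$ at most once, and involves powers of at most one of the two primes over each $p \equiv 1 \pmod 3$. The resulting norms are the products of primes $p \equiv 1 \pmod 3$ and three times such products. These are precisely the values of $d/2$ allowed by \eqref{two}.
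\end{proof}

\begin{thmone}
These three conditions on $X$ are equivalent:
\begin{enumerate}
\item $X$ lies on a divisor $\mathcal C_d$ for which \eqref{two} holds.
\item There are a K3 surface $S$ and a Hodge isometry of transcendental lattices $T_X \cong T_S(-1)$.
\item There is a K3 surface $S$ with a moduli space of stable sheaves birational to $F$.
\end{enumerate}
The same surfaces $S$ occur in \textup{(b)} and \textup{(c)}.
\end{thmone}
\begin{proof}
Since $T_X \cong T_F(-1)$, the isometry in (b) amounts to a Hodge isometry $T_F \cong T_S$.

\smallskip
(a) $\Rightarrow$ (b): Lemma \ref{norms} and Proposition \ref{dictionary}, with $a = 1$, give an isotropic $w \in N$ for which $\pi(w)$ has coprime entries. Apply Proposition \ref{coprime} and Lemma \ref{k3}.

\smallskip
(b) $\Rightarrow$ (a): Let $\rho \ge 1$ be the Picard number of $S$. Then $T_S$ has signature $(2,20-\rho)$, and its discriminant group, being that of the Picard lattice, can be generated by $\rho = 22 - \operatorname{rank} T_S$ elements. By (L1) and (L3), the isometry $T_F \cong T_S$ extends to an isometry
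\[ \varphi\colon \tilde\Lambda \to H^*(S,\Z). \]
It preserves the $(2,0)$-parts, so it is a Hodge isometry. Thus $N$ contains the hyperbolic plane $\varphi^{-1}(H^0 \oplus H^4)$. By Propositions \ref{coprime} and \ref{dictionary}, we have $X \in \mathcal C_d$ for some $d$ dividing $2(k^2+kl+l^2)$, where $k$ and $l$ are coprime. The latter number satisfies \eqref{two} by Lemma \ref{norms}, and hence so does its divisor $d$.

\smallskip
(b) $\Rightarrow$ (c): With $\varphi$ as above, $v := \varphi(\lambda_1) = (r,c,s)$ is a $(1,1)$-class of square 2. We can arrange that $r > 0$ by composing $\varphi$ with Hodge isometries of $H^*(S,\Z)$. Indeed, if $r = s = 0$ then multiplication by $\exp(c)$ turns $v$ into $(0,c,2)$; and once $(r,s) \ne (0,0)$, the isometries $(r,c,s) \mapsto (s,c,r)$ and $-1$ suffice. Theorem \ref{input}(d) now provides a moduli space of stable sheaves on $S$ whose $H^2$ is Hodge-isometric to $v^\perp \cong \lambda_1^\perp = H^2(F,\Z)$. It is birational to $F$ by Theorem \ref{input}(b).

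\smallskip
(c) $\Rightarrow$ (b): Theorem \ref{input}(b) and (d) give a Hodge isometry $H^2(F,\Z) \cong v^\perp \subset H^*(S,\Z)$. Restrict it to the transcendental parts.
\end{proof}

\begin{thmtwo}
These two conditions on $X$ are equivalent:
\begin{enumerate}
\item $X$ lies on a divisor $\mathcal C_d$ for which \eqref{three} holds.
\item There is a K3 surface $S$ with $\Hilb^2(S)$ birational to $F$.
\end{enumerate}
\end{thmtwo}
\begin{proof}
By Proposition \ref{dictionary} with $(k,l) = (1,n)$, condition (a) says that some $w \in N$ has $w^2 = 0$ and $w.\lambda_1 = 1$.

\smallskip
(a) $\Rightarrow$ (b): The vectors $w$ and $\lambda_1 - w$ span a hyperbolic plane $U \subset N$, and
\[ H^2(F,\Z) = \lambda_1^\perp = U^\perp \oplus \Z(\lambda_1 - 2w). \]
By Lemma \ref{k3} the first summand is $H^2(S,\Z)$ for a K3 surface $S$, while $\lambda_1 - 2w$ is a $(1,1)$-class of square $-2$. Apply Theorem \ref{input}(b) and (c).

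\smallskip
(b) $\Rightarrow$ (a): The same two results give a Hodge isometry $\lambda_1^\perp \cong H^2(S,\Z) \oplus \Z\delta$. The orthogonal of $H^2(S,\Z)$ in $\tilde\Lambda$ lies in $N$ and contains $\lambda_1$. It is even and unimodular of signature $(1,1)$, so it has a basis $e,f$ with $e^2 = f^2 = 0$ and $e.f = 1$. As $\lambda_1^2 = 2$, we must have $\lambda_1 = \pm(e+f)$, and we take $w = \pm e$.
\end{proof}

\end{document}
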